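# Lattice functors are the tilting correspondence functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc and Thévenaz attached a correspondence functor $F_T$ to each finite lattice $T$. They proved that $T\mapsto F_T$ is fully faithful and that $F_T$ is projective exactly when $T$ is distributive. We prove that lattice functors have no higher extensions with each other, and we compute all Ext groups between fundamental functors, over any commutative ring. Over an algebraically closed field of characteristic zero, we show that finitely generated correspondence functors form a highest weight category whose tilting objects are exactly the summands of sums of lattice functors. We classify the indecomposable summands, decide which are projective, and compute all Ext groups between simple functors.

## 1. Introduction

Throughout, $k$ is a nonzero commutative ring, and posets and lattices are finite. A *correspondence functor* is a functor from finite sets and correspondences to $k$-modules. Let $\mathrm{Lat}$ be the category of lattices and maps preserving all joins, including the empty one. The *lattice functor* $F_T$ is given by
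$$F_T(X)=k[T^X]=k[T]^{\otimes X},\qquad (Q\varphi)(y)=\bigvee_{(y,x)\in Q}\varphi(x).$$

### Previous results

Bouc and Thévenaz [BT2] proved that $T\mapsto F_T$ is fully faithful on the linearization of $\mathrm{Lat}$, and that **$F_T$ is projective if and only if $T$ is distributive**. They also realized the *fundamental functor* $\mathbb S_E$ of each poset $E$ as a quotient of a lattice functor, and found the summands of $F_T$ attached to chains.

In [BT3] they computed the ranks of the modules $\mathbb S_E(X)$. In [BT4] they extended the results on chains to pole lattices and classified the projective simple functors. Bouc [B] introduced germs in posets and announced a filtration of $F_T$ by fundamental functors.

To my knowledge, the Ext groups between lattice functors or between simple functors were not known in general. Nor was there a classification of the indecomposable summands of the $F_T$.

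### New results

**Theorem A.** *For all lattices $S,T$ and all $n\ge1$, we have $\operatorname{Ext}^n(F_S,F_T)=0$. If $T$ is not distributive, then $F_T$ has infinite projective dimension.*

Let $J=J(T)$ and $M=M(T)$ be the sets of join-irreducible and meet-irreducible elements of $T$. Each $j\in J$ has a unique lower cover $j^-$, and each $m\in M$ has a unique upper cover $m^+$. The inclusion $T\setminus j\to T$ is a morphism. So is the map $T\to T\setminus m$ that sends $m$ to $m^+$ and fixes everything else. Put
$$\nabla_T=F_T\Big/\sum_{j\in J}F_{T\setminus j},\qquad \Delta_T=\bigcap_{m\in M}\ker(F_T\to F_{T\setminus m}).$$
The functor $\nabla_T$ is the quotient $F_T/H_T$ of [BT2]. Let $L_T$ be the image of the canonical map $\theta_T:\Delta_T\to\nabla_T$.

Call a cover $s\lessdot t$ *tight* if $s\in M$ and $t\in J$. Tight covers partition $T$ into chains $t_0\lessdot\dots\lessdot t_r$, with $r\ge0$, which we call *threads*. Note that $t_1,\dots,t_r\in J$ and $t_0,\dots,t_{r-1}\in M$. A thread is

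- a *meet thread* if $t_0\notin J$ and $t_r\in M$;
- a *join thread* if $t_0\in J$ and $t_r\notin M$;
- a *germ thread* if $t_0\notin J$ and $t_r\notin M$.

The remaining threads lie in $J\cap M$. The bottoms of the germ threads are the germs of [B]. Let $T^\circ$ be the poset obtained from $T$ by deleting them.

A *lower cut* is a union of initial segments of meet threads. An *upper cut* is a union of final segments of join threads. Empty and full segments are allowed.

For a finite set $Z$, let $\det Z$ be the top exterior power of $k[Z]$. Define the $\operatorname{Aut}S\times\operatorname{Aut}T$-module
$$\mathcal E^n(S,T)=\bigoplus_{Y,Z}k[\operatorname{Iso}(S\setminus Y,\,T\setminus Z)]\otimes\det Y\otimes\det Z,$$
where $Y$ runs over upper cuts of $S$ and $Z$ over lower cuts of $T$, subject to $|Y|+|Z|=n$.

**Theorem B.**

1. *The map $T\mapsto T^\circ$ is a bijection between isomorphism classes of lattices and of posets, and $\operatorname{Aut}T\cong\operatorname{Aut}T^\circ$.*
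2. *We have $L_T\cong\mathbb S_{T^\circ}$. This functor is the only cohomology of an explicit bounded complex built from the $F_{T\setminus Z}$, for $Z\subseteq T^\circ$.*
3. *For all $n\geq 0$, the module $\operatorname{Ext}^n(L_S,L_T)$ has a finite equivariant filtration with associated graded module $\mathcal E^n(S,T)$. In particular, it is free, and its rank does not depend on $k$.*

Part (1) is implicit in [B], the inverse being Bouc's germ closure. We give an independent proof.

Now let $k$ be an algebraically closed field of characteristic zero. Let $\mathcal A$ be the category of finitely generated correspondence functors. Let $\mathcal T$ be the full subcategory of summands of finite direct sums of lattice functors.

A *weight* is an isomorphism class of pairs $\lambda=(T,V)$, where $T$ is a lattice and $V$ is a simple $k\operatorname{Aut}T$-module. Put $|\lambda|=|T|$, and write $\mu<\lambda$ if $|\mu|<|\lambda|$. Set $L(\lambda)=(L_T\otimes V)^{\operatorname{Aut}T}$, and define $\Delta(\lambda)$ and $\nabla(\lambda)$ in the same way.

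**Theorem C.** *Let $k$ be algebraically closed of characteristic zero.*

1. *The category $\mathcal A$ is a highest weight category. Precisely, the $L(\lambda)$ list the simple objects without repetition; $\nabla(\lambda)$ has socle $L(\lambda)$, and its other composition factors have smaller weight; and the injective hull of $L(\lambda)$ has a finite filtration starting with $\nabla(\lambda)$ whose other factors are $\nabla(\mu)$ with $\mu>\lambda$.*
2. *The natural functor $K^b(\mathcal T)\to D^b(\mathcal A)$ is an equivalence.*
3. *For $N\in\mathcal A$, the following are equivalent:*
   - *$N\in\mathcal T$;*
   - *$N$ is tilting, that is, it has both a $\Delta$-filtration and a $\nabla$-filtration;*
   - *$\operatorname{Ext}^n(N,F_T)=0=\operatorname{Ext}^n(F_T,N)$ for all $T$ and all $n\ge1$.*
4. *The indecomposable objects $F(T,V)$ of $\mathcal T$ are classified by the weights, and $F(T,V)$ is a summand of $F_T$. It is projective if and only if $T$ is distributive. Otherwise it has infinite projective dimension.*
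5. *For all weights and all $n\geq0$,*
$$\operatorname{Ext}^n\big(L(S,V),L(T,W)\big)\cong\big(\mathcal E^n(S,T)\otimes V^*\otimes W\big)^{\operatorname{Aut}S\times\operatorname{Aut}T}.$$

Thus full faithfulness extends to a derived equivalence, and the projectivity criterion extends to every indecomposable summand.

**Sources of the methods.** Highest weight categories and tilting objects come from [CPS1] and [R]; see [BS] for infinite weight sets. The parity argument in §6 is modelled on [CPS2]. Lemma 3.1 is classical; see [Ta]. Simplicial resolutions are used in a similar way for linearized additive functors in [DT].

## 2. Quoted facts

We write $[\mathsf P]$ for $1$ or $0$ according as the statement $\mathsf P$ is true or false. We use the following results.

**(P1)** $\operatorname{Hom}(F_{2^X},N)\cong N(X)$, so the $F_{2^X}$ are projective generators [BT2, 4.5].

**(P2)** $\operatorname{Hom}(F_S,F_T)=k[\mathrm{Lat}(S,T)]$ [BT2, 4.8].

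**(P3)** $F_T$ is projective if and only if $T$ is distributive [BT2, 4.12].

**(P4)** Sending $f:S\to T$ to its right adjoint $f^{op}:T^{op}\to S^{op}$ is a duality of $\mathrm{Lat}$, which exchanges injections and surjections. Put $N^\natural(X)=\operatorname{Hom}_k(N(X),k)$, with correspondences acting through their opposites. Then $F_T^\natural\cong F_{T^{op}}$, naturally in $T$ [BT2, 8.1 and 8.9].

**(P5)** Let $E$ be a poset and $R_E=\{(e,f):e\ge f\}$. Identify a permutation $\sigma$ of $E$ with the relation $\{(\sigma e,e):e\in E\}$. The algebra of relations on $E$ has a module $W_E$ with basis $\{\sigma w\}_\sigma$, in which
$$Qw=\sum_\sigma\,[\,1_E\subseteq\sigma^{-1}Q\subseteq R_E\,]\;\sigma w. \tag{1}$$
The group $\operatorname{Aut}E$ acts on the right by $(\sigma w)g=\sigma gw$.

For a module $W$ over this algebra, apply the left adjoint of evaluation at $E$, and divide by the largest subfunctor vanishing at $E$. Call the result $\Sigma(W)$; this is a $k$-linear functor of $W$. By definition,
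$$\mathbb S_E=\Sigma(W_E),\qquad S_{E,V}=\Sigma(W_E\otimes_{k\operatorname{Aut}E}V).$$
These are $\mathbb S_{E,R_E}$ and $S_{E,R_E,V}$ in [BT2, §2]. Over a field, the simple functors are the $S_{E,V}$ with $V$ simple, and they are classified by the isomorphism classes of such pairs $(E,V)$ [BT1, 4.7].

**(P6)** Over a field, finitely generated correspondence functors have finite length and satisfy the Krull–Schmidt theorem [BT1].

## 3. Proof of Theorem A

**Lemma 3.1.** *If $Y_\bullet$ is a simplicial object of $\mathrm{Lat}$, then its underlying simplicial set has $H^n(Y_\bullet;k)=0$ for $n\ge1$.*

*Proof.* The join induces a continuous, associative, commutative and idempotent operation on the countable CW complex $|Y_\bullet|$. Fix any base point and $n\ge1$. The operation induces a homomorphism $m:\pi_n\times\pi_n\to\pi_n$ satisfying the same three laws.

Put $\alpha(g)=m(g,1)=m(1,g)$. Associativity gives $\alpha\circ\alpha=\alpha$. Idempotence gives $g=m(g,g)=\alpha(g^2)$, so $\alpha$ is surjective. Hence $\alpha$ is the identity and $g=g^2$. So all homotopy groups vanish, and every component is contractible. ∎

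Let $P_\bullet\to S$ be the bar resolution for the free–forgetful adjunction between finite sets and $\mathrm{Lat}$. Thus $P_0=2^S$ and $P_{n+1}=2^{P_n}$. As an augmented simplicial set it has an extra degeneracy [W, §8.6], and therefore so does $P_\bullet^X\to S^X$ for each $X$. By (P1), $F_{P_\bullet}\to F_S$ is a resolution by finitely generated projectives.

By (P2), $\operatorname{Ext}^*(F_S,F_T)$ is the cohomology of the cosimplicial module $k[G^\bullet]$, where $G^n=\mathrm{Lat}(P_n,T)$. Under pointwise joins, $G^\bullet$ is a cosimplicial object of $\mathrm{Lat}$. Taking right adjoints gives a simplicial object $Y_\bullet$ of $\mathrm{Lat}$, with $Y_n=(G^n)^{op}$. The maps
$$k[G^n]\to\operatorname{Map}(Y_n,k),\qquad g\mapsto\big(y\mapsto[g\le y]\big),$$
where $\le$ is the order of $G^n$, are unitriangular and hence bijective. By adjunction they commute with the cosimplicial operators. So $\operatorname{Ext}^n(F_S,F_T)\cong H^n(Y_\bullet;k)$, which vanishes for $n\ge1$.

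**Lemma 3.2.** *Let $N$ be a summand of a lattice functor, and suppose that $N$ has a resolution by finitely generated projectives. If $N$ has finite projective dimension, then it is projective.*

*Proof.* Suppose the projective dimension is $p\ge1$. Truncation gives a resolution $0\to Q_p\to Q_{p-1}\to\cdots$ by finitely generated projectives. Since $Q_p$ is a summand of a finite sum of functors $F_{2^X}$, we have $\operatorname{Ext}^p(N,Q_p)=0$. So $Q_p\to Q_{p-1}$ splits, and the resolution can be shortened. This is a contradiction. ∎

Together with (P3), this proves Theorem A.

For complexes, write $\operatorname{Ext}^n(C,C')$ for the morphisms $C\to C'[n]$ in the derived category. By induction on lengths, Theorem A gives
$$\operatorname{Ext}^n(C,C')=H^n\operatorname{Hom}^\bullet(C,C') \tag{2}$$
whenever $C$ and $C'$ are bounded complexes of summands of finite sums of lattice functors.

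## 4. Cubes of lattices

### The construction

For $A\subseteq J$, the subset $T\setminus A$ is closed under joins. For $B\subseteq M$, the subset $T\setminus B$ is closed under meets. The closure map $T\to T\setminus B$ is then a morphism, being left adjoint to the inclusion. It is computed by applying $t\mapsto t^+$ until one leaves $B$.

Call $(A,B)$ *compatible* if $A\subseteq J$ and $B\subseteq M$ are disjoint and no element of $A$ covers an element of $B$. Thus $a^-\notin B$ for $a\in A$, and $b^+\notin A$ for $b\in B$.

Fix a compatible pair. Elements of $A$ remain join-irreducible when elements of $B$ are deleted, and dually. Hence $T\setminus Z$ is a lattice for every $Z\subseteq A\cup B$. For $a\in A\setminus Z$ and $b\in B\setminus Z$, we have inclusion and closure morphisms
$$T\setminus(Z\cup a)\to T\setminus Z,\qquad T\setminus Z\to T\setminus(Z\cup b). \tag{3}$$

Define a basis of $k[T]$ by
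$$x_t=t-t^+\quad(t\in B),\qquad x_t=t\quad(t\notin B).$$
Since $b^+\notin A$ for $b\in B$, the $x_t$ with $t\notin Z\cap A$ form a basis of $k[T\setminus(Z\cap A)]$. The linearized closure map from this module onto $k[T\setminus Z]$ has kernel spanned by the $x_b$ with $b\in Z\cap B$. Thus
$$k[T\setminus Z]=\langle x_t:t\notin Z\cap A\rangle\big/\langle x_b:b\in Z\cap B\rangle$$
has basis $\{x_t:t\notin Z\}$. The maps (3) are all induced by the identity of $k[T]$, so they form a commutative cube.

Let $C(T;A,B)$ be the total complex of the resulting cube of functors:
$$C^n(T;A,B)=\bigoplus_{|Z\cap B|-|Z\cap A|=n}F_{T\setminus Z}\otimes\det Z.$$
Its differential is the sum of the maps (3), tensored respectively with contraction by $a$ and exterior multiplication by $b$. Automorphisms of $T$ preserving $A$ and $B$ act on it. By (P4),
$$C(T;A,B)^\natural\cong C(T^{op};B,A).$$

For $\varphi:X\to T$, put $x_\varphi=\bigotimes_{i\in X}x_{\varphi(i)}$.

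**Lemma 4.1.** *The complex $C(T;A,B)$ has cohomology only in degree $0$. This cohomology $H(A,B)$ is the image of*
$$\bigcap_{b\in B}\ker(F_T\to F_{T\setminus b})\longrightarrow F_T\Big/\sum_{a\in A}F_{T\setminus a}.$$
*Its value at $X$ has basis $\{x_\varphi:\varphi(X)\supseteq A\cup B\}$.*

*Proof.* Evaluated at $X$, the complex is a direct sum of subcomplexes indexed by $\varphi$. The summand for $\varphi$ is spanned by the $x_\varphi\otimes\det Z$ with $Z\subseteq(A\cup B)\setminus\varphi(X)$. It is the total complex of a cube of isomorphisms, so it is acyclic unless $\varphi(X)\supseteq A\cup B$.

The displayed intersection has basis the $x_\varphi$ with $\varphi(X)\supseteq B$. The displayed sum has basis the $x_\varphi$ with $\varphi(X)\not\supseteq A$. This gives the description as an image. ∎

In particular, $\nabla_T=H(J,\emptyset)$ and $\Delta_T=H(\emptyset,M)\cong\nabla_{T^{op}}^\natural$.

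For compatible pairs with $A\subseteq\tilde A$ and $B\supseteq\tilde B$, projection followed by inclusion gives a chain map
$$C(T;A,B)\to C(T;A,\tilde B)\to C(T;\tilde A,\tilde B).$$
We call the induced map $H(A,B)\to H(\tilde A,\tilde B)$ *canonical*. It is induced by the identity of $F_T$.

**Lemma 4.2.** *Let $j,m\notin A\cup B$, and suppose that $(A\cup j,B)$ and $(A,B\cup m)$ are compatible. If $j=m$, or if $j$ covers $m$, then the canonical map $H(A,B\cup m)\to H(A\cup j,B)$ is an isomorphism.*

*Proof.* Put $C=C(T;A,B)$. Then $C(T;A\cup j,B)$ is the cone of a map $i:C_1\to C$, and $C(T;A,B\cup m)$ is the shifted cone of a map $p:C\to C_2$. Up to sign, the components of $pi$ are induced by the composites
$$T\setminus(Z\cup j)\to T\setminus Z\to T\setminus(Z\cup m).$$
Such a composite is the identity if $j=m$. Otherwise it sends $m$ to $j$ and fixes everything else. So $pi$ is an isomorphism, and $C=\operatorname{im}i\oplus\ker p$. The canonical map is therefore the map on $H^0$ induced by the isomorphism $\ker p\to\operatorname{coker}i$. ∎

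### Orthogonality and filtrations

Let $k\mathrm{Inj}(S,U)$ be the quotient of $k[\mathrm{Lat}(S,U)]$ by the span of the non-injective maps. It is a functor of $U$. Similarly, let $k\mathrm{Sur}(U,T)$ be the quotient of $k[\mathrm{Lat}(U,T)]$ by the span of the non-surjective maps. It is contravariant in $U$. By (P2), both can be applied termwise to complexes of finite sums of lattice functors.

**Lemma 4.3.** *For such a bounded complex $C$, there are natural isomorphisms*
$$\operatorname{Ext}^n(\Delta_S,C)=H^n\,k\mathrm{Inj}(S,C),\qquad \operatorname{Ext}^n(C,\nabla_T)=H^n\,k\mathrm{Sur}(C,T).$$
*Moreover, $\operatorname{Ext}^n(\Delta_S,\nabla_T)=0$ for $n\geq1$. The module $\operatorname{Hom}(\Delta_S,\nabla_T)$ has as a basis the maps induced by $F_g$, for $g\in\operatorname{Iso}(S,T)$.*

*Proof.* The complex $\operatorname{Hom}(F_U,C(T;J,\emptyset))$ is a direct sum, over $f\in\mathrm{Lat}(U,T)$, of cubes of isomorphisms indexed by the subsets of $J\setminus f(U)$. That set is empty exactly when $f$ is surjective. So the projection to $k\mathrm{Sur}(U,T)$ is a quasi-isomorphism, natural in $U$. With (2), this proves the second formula. The first follows in the same way, by the duality of $\mathrm{Lat}$.

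The same decomposition applies to $k\mathrm{Inj}(S,C(T;J,\emptyset))$. Only the bijective maps $f$ contribute to its cohomology, and they contribute in degree $0$. ∎

For a functor $N$, let $\tau_dN$ be the sum of the images of all morphisms $F_S\to N$ with $|S|\le d$. Put $\operatorname{gr}_dN=\tau_dN/\tau_{d-1}N$. Both constructions are $k$-linear functors of $N$.

**Lemma 4.4.** *We have $\operatorname{gr}_dF_T\cong\bigoplus_U\nabla_U$, where $U$ runs over the join-closed subsets of $T$ of size $d$. Moreover, every nonzero correspondence functor receives a nonzero morphism from some $\Delta_S$.*

*Proof.* By (P2), $\tau_dF_T(X)$ is spanned by the functions whose image generates a join-closed subset of size at most $d$. A function into $U$ generates $U$ exactly when its image contains $J(U)$. So the evident map $\bigoplus_U\nabla_U\to\operatorname{gr}_dF_T$ is a bijection on bases.

All evaluations here are free of finite rank. Dualizing therefore shows that each lattice functor has a finite filtration by functors $\Delta_S$. If $\operatorname{Hom}(\Delta_S,N)=0$ for all $S$, it follows that $N(X)=\operatorname{Hom}(F_{2^X},N)=0$ for all $X$. ∎

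## 5. The main computation

From now on, let $B$ be the union of the meet threads of $T$, and let $A=J\setminus B$. An element of $J$ covering an element of $B$ lies in the same thread, so $(A,B)$ is compatible. Also $A\cup B=T^\circ$.

Dually, let $A'$ be the union of the join threads, and let $B'=M\setminus A'$. Put
$$C_T=C(T;A,B),\qquad C'_T=C(T;A',B')\cong C_{T^{op}}^\natural.$$

For $U\subseteq T$, let $D(U)$ be the set of $t\in T$ such that $\{u\in U:u\le t\}$ has no greatest element. It is disjoint from $U$.

**Lemma 5.1.** *We have $D(U)=T^\circ\setminus U$ if and only if $T\setminus U$ is a lower cut.*

*Proof.* We first prove the following statement.

$(*)$ *If $j^-\in M\setminus U$ for every $j\in J\setminus U$, then $D(U)=T\setminus U$.*

Suppose that $t\notin U$ and that $u$ is the greatest element of $U$ below $t$. Choose $s$ minimal subject to $s\le t$ and $s\not\le u$. All elements strictly below $s$ are below $u$, so $s\in J$ and $s^-\le u$. By the choice of $u$, we have $s\notin U$. Hence $s^-\in M\setminus U$. So $s^-<u$, and $s=(s^-)^+\le u$. This contradiction proves $(*)$.

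If $T\setminus U$ is a lower cut, then $(*)$ applies, because the bottom of a meet thread is not in $J$. Since $T\setminus U\subseteq T^\circ$, we obtain $D(U)=T^\circ\setminus U$.

Conversely, suppose that $Z:=D(U)=T^\circ\setminus U$. If $j\in J\setminus U$, then $j\in Z$. The elements $j$ and $j^-$ have the same elements of $U$ below them, so $j^-\in Z$ as well.

A minimal element $a$ of $Z\cap A$ would thus have $a^-\in Z\setminus A\subseteq B$, contradicting compatibility. So $Z\subseteq B\subseteq M$. Now $(*)$ gives $Z=T\setminus U$. This set lies in the meet threads and is closed under taking predecessors within them, so it is a lower cut. ∎

**Proposition 5.2.** *The complex $k\mathrm{Inj}(S,C_T)$ has cohomology only in degree $|T|-|S|$. This cohomology has a finite $\operatorname{Aut}S\times\operatorname{Aut}T$-stable filtration with associated graded module*
$$\bigoplus_{Z\text{ a lower cut of }T}k[\operatorname{Iso}(S,T\setminus Z)]\otimes\det Z.$$
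*It is free over $k\operatorname{Aut}S$.*

*Proof.* The complex has a basis of pairs $(f,Z)$, where $Z\subseteq T^\circ$ and $f:S\to T\setminus Z$ is an injective morphism.

An injective morphism is an order embedding. An order embedding $f:S\to T\setminus Z$ preserves joins exactly when it has a right adjoint. This means that $\{s:f(s)\le t\}$ has a greatest element for every $t\notin Z$. So the basis consists of the pairs $(f,Z)$ in which $f:S\to T$ is an order embedding and
$$D(U)\subseteq Z\subseteq T^\circ\setminus U,\qquad\text{where }U=f(S). \tag{4}$$

An edge of the cube in a direction $z\notin U$ leaves $f$ unchanged. Every other edge leaving $(f,Z)$ adds some $b\in B\cap U$ to $Z$. Such an edge either gives zero or strictly raises one value of $f$.

Filter the complex by the integer
$$h(f)=\sum_{s\in S}|\{t\in T:t\le f(s)\}|,$$
which is invariant under both automorphism groups. The associated graded complex is a direct sum, over $f$, of cubes of isomorphisms indexed by the intervals (4).

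Such a summand is acyclic unless the interval has exactly one element. By Lemma 5.1, this happens precisely when $Z=T\setminus U$ is a lower cut. The summand then lies in degree $|Z|=|T|-|S|$.

So the associated graded complex has cohomology in this single degree, and the long exact sequences give the stated filtration. In each layer, $\operatorname{Aut}S$ permutes a basis freely, which gives the last assertion. ∎

**Proposition 5.3.** *The map $\theta_T$ factors through canonical maps as*
$$\Delta_T\twoheadrightarrow H(A',B')\xrightarrow{\ \sim\ }H(A,B)\hookrightarrow\nabla_T.$$
*Hence $C_T$ and $C'_T$ both represent $L_T$ in the derived category, equivariantly, and $L_T^\natural\cong L_{T^{op}}$.*

*Proof.* *The middle map.* The two pairs agree on meet threads and on join threads. We pass from $(A',B')$ to $(A,B)$ on the other threads as follows.

- On a thread contained in $J\cap M$, move the elements from the second set to the first, one at a time, starting at the bottom.
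- On a germ thread $t_0\lessdot\dots\lessdot t_r$, remove $t_{i-1}$ from the second set and add $t_i$ to the first, for $i=r,\dots,1$.

All intermediate pairs are compatible, and Lemma 4.2 applies at each step.

*The last map.* By Lemma 4.3 and Proposition 5.2, $\operatorname{Hom}(\Delta_S,H(A,B))=0$ unless $|S|=|T|$. When $|S|=|T|$, both $k\mathrm{Inj}(S,C_T)$ and $k\mathrm{Inj}(S,C(T;J,\emptyset))$ reduce to $k[\operatorname{Iso}(S,T)]$, and the map between them is the identity. Thus
$$\operatorname{Hom}(\Delta_S,H(A,B))\to\operatorname{Hom}(\Delta_S,\nabla_T)$$
is injective for all $S$. By Lemma 4.4, the kernel of $H(A,B)\to\nabla_T$ is zero.

*The first map.* It is dual to the last map for $T^{op}$, so it is surjective when $k$ is a field. In the bases of Lemma 4.1, its evaluations are given by finite integer matrices independent of $k$. An integer matrix that is surjective over every field is surjective over $\mathbb Z$, and hence over $k$. ∎

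## 6. Fundamental functors and their extensions

### Proof of Theorem B(2)

Put $E=T^\circ$ and identify $L_T$ with $H(A,B)$. We prove three statements:

1. $L_T(E)\cong W_E$.
2. No nonzero subfunctor of $L_T$ vanishes at $E$.
3. $L_T$ is generated by $L_T(E)$.

By the definition of $\Sigma$, these imply $L_T\cong\mathbb S_E$. The required complex is $C_T$.

*Statement 1.* Let $\iota:E\to T$ be the inclusion and put $v=x_\iota$. By Lemma 4.1, the elements $\sigma v=x_{\iota\sigma^{-1}}$ form a basis of $L_T(E)$.

Define linear forms on $k[T]$ by
$$y_a(t)=[t\le a]-[t\le a^-]=[t=a]\quad(a\in A),\qquad y_b(t)=[t\le b]\quad(b\in B).$$
The form $y=\bigotimes_{e\in E}y_e$ vanishes on $F_{T\setminus a}(E)$ for each $a\in A$, so it is defined on $L_T(E)$. We have $y_a(x_t)=[t=a]$ for all $t$, and $y_b(x_c)=[b=c]$ for $b,c\in B$. Hence $y(\sigma v)=[\sigma=1]$.

For $Z\subseteq E$, define maps $\alpha_Z,\beta_Z:E\to T$ as follows. Put $\alpha_Z(e)=e^+$ for $e\in Z\cap B$ and $\beta_Z(e)=e^-$ for $e\in Z\cap A$. All other values are $e$. Expanding $v$ and $y$ gives, for any relation $Q$ on $E$,
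$$y(Qv)=\sum_{Z\subseteq E}(-1)^{|Z|}\,\big[\alpha_Z(f)\le\beta_Z(e)\text{ for all }(e,f)\in Q\big].$$
Consider the inequality $\alpha_Z(f)\le\beta_Z(e)$.

- If $f\not\le e$, it fails.
- If $f<e$, it holds. Indeed $\alpha_Z(f)\le e$, and by compatibility this inequality is strict when $e\in A$.
- If $f=e$, it holds exactly when $e\notin Z$.

Therefore $y(Qv)=[1_E\subseteq Q\subseteq R_E]$. The coefficient of $\sigma v$ in $Qv$ is $y(\sigma^{-1}Qv)$, so we recover formula (1).

*Statement 2.* A nonzero subfunctor $K\subseteq L_T\subseteq\nabla_T$ receives a nonzero map from some $\Delta_S$. By Lemma 4.3, we may take $S=T$, and the map is $\sum_gc_gF_g\theta_T$, with $g\in\operatorname{Aut}T$ and some $c_g\ne0$. So $K(E)$ contains
$$\sum_gc_gF_g(v)=\sum_gc_gx_{g\iota}.$$
Automorphisms are determined by their restrictions to $J\subseteq E$, so the $x_{g\iota}$ are distinct basis elements. Thus $K(E)\ne0$.

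*Statement 3.* First let $k$ be a field, and let $N$ be the quotient of $L_T$ by the subfunctor generated by $L_T(E)$. Then $N^\natural$ is a subfunctor of $L_{T^{op}}$ vanishing on sets of size $|E|$. The lattices $T$ and $T^{op}$ have the same germ threads, so $|(T^{op})^\circ|=|E|$. Statement 2 gives $N=0$.

Generation means that the action map $\bigoplus_{Q\subseteq X\times E}L_T(E)\to L_T(X)$ is surjective for each $X$. This map is given by an integer matrix independent of $k$, so the case of fields implies the general case. ∎

With Lemma 4.1, this also recovers the rank formula of [BT3]: the rank of $\mathbb S_{T^\circ}(X)$ is the number of maps $X\to T$ whose image contains $T^\circ$.

### Proof of Theorem B(3)

By (2) and Proposition 5.3, we must compute the cohomology of $\operatorname{Hom}^\bullet(C'_S,C_T)$. By (P2), this complex has a basis of lattice morphisms. Composition cannot increase the size of an image. So the morphisms with image of size at most $d$ span a subcomplex, and we obtain a finite equivariant filtration.

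Each morphism factors as a surjection onto a lattice $U$ followed by an injection, uniquely up to isomorphism of $U$. Composition with an edge map preserves the size of the image exactly when the injection stays injective, or the surjection stays surjective, as the case may be. Hence the $d$-th graded piece is
$$\bigoplus_{|U|=d}k\mathrm{Inj}(U,C_T)\otimes_{k\operatorname{Aut}U}k\mathrm{Sur}(C'_S,U), \tag{5}$$
where $U$ runs over isomorphism classes.

By duality, $k\mathrm{Sur}(C'_S,U)\cong k\mathrm{Inj}(U^{op},C_{S^{op}})$. The lower cuts of $S^{op}$ are the upper cuts of $S$. Thus Proposition 5.2 applies to both tensor factors. Each is a bounded complex of free $k\operatorname{Aut}U$-modules with free cohomology, so each is homotopy equivalent to its cohomology.

It follows that (5) has cohomology only in degree $n=|S|+|T|-2d$. This cohomology has an equivariant filtration with associated graded module
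$$\bigoplus_{U,Y,Z}\Big(k[\operatorname{Iso}(U,T\setminus Z)]\otimes_{k\operatorname{Aut}U}k[\operatorname{Iso}(S\setminus Y,U)]\Big)\otimes\det Y\otimes\det Z\;\cong\;\mathcal E^n(S,T).$$

As $d$ varies, the degrees $n$ are distinct and have the same parity. Every differential in the spectral sequence of the filtration raises total degree by one, so all of them vanish. ∎

## 7. Characteristic zero

In this section, $k$ is algebraically closed of characteristic zero. By (P6), $\mathcal A$ is an abelian category whose objects have finite length, and it is stable under $\natural$. Its objects have resolutions by finitely generated projectives, so Ext groups in $\mathcal A$ agree with those computed above.

### Simple objects: Theorems B(1) and C(5)

By (P5) and Maschke's theorem,
$$L_T\cong\mathbb S_{T^\circ}\cong\bigoplus_VS_{T^\circ,V}^{\oplus\dim V}, \tag{6}$$
where $V$ runs over the simple $k\operatorname{Aut}T^\circ$-modules.

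Let $N$ be a simple functor. By Lemma 4.4 and duality, $N$ is a quotient of some $\Delta_T$ and a subfunctor of some $\nabla_U$. By Lemma 4.3, $U\cong T$ and the image of the composite $\Delta_T\to N\to\nabla_T$ lies in $L_T$. Thus $N$ occurs in (6). By (P5), every poset is therefore isomorphic to some $T^\circ$.

Theorem B(3) gives $\dim\operatorname{Hom}(L_S,L_T)=|\operatorname{Iso}(S,T)|$. So $T^\circ$ determines $T$ up to isomorphism. Also, (6) gives
$$|\operatorname{Aut}T|=\dim\operatorname{End}L_T=\sum_V(\dim V)^2=|\operatorname{Aut}T^\circ|.$$
The restriction map $\operatorname{Aut}T\to\operatorname{Aut}T^\circ$ is injective, hence bijective. This proves B(1), whose statement does not involve $k$.

In the notation of §6, we have $F_g(v)=g^{-1}v$. So $F_g$ corresponds to the right action of $g^{-1}$ on $W_E$. Identifying invariants with coinvariants gives $L(T,V)\cong S_{T^\circ,V}$. Hence the $L(\lambda)$ list the simple objects without repetition.

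Taking invariants under a finite group is exact, and equivariant filtrations split. So C(5) follows from B(3). In the same way, Lemma 4.3 gives
$$\dim\operatorname{Ext}^n(\Delta(\lambda),\nabla(\mu))=[n=0]\,[\lambda=\mu]. \tag{7}$$

### Proof of Theorem C(1)

The simple object $L(\mu)$ is a quotient of $\Delta(\mu)$ and a subobject of $\nabla(\mu)$. So (7) shows that $\nabla(\lambda)$ has socle $L(\lambda)$. In particular, $\nabla(\lambda)$ is indecomposable.

Each $F_{2^X}$ is projective and self-dual, hence injective in $\mathcal A$. Every simple object embeds in one of these. So the injective hull $I(\lambda)$ of $L(\lambda)$ is a summand of some $F_{2^X}$, and lies in $\mathcal T$.

By Lemma 4.4 and Krull–Schmidt, for every $N\in\mathcal T$,
$$\operatorname{gr}_dN\text{ is a direct sum of objects }\nabla(\mu)\text{ with }|\mu|=d. \tag{8}$$
The first nonzero layer of $I(\lambda)$ is a subobject with socle $L(\lambda)$, so it equals $\nabla(\lambda)$. All later layers have larger weights. This is the required filtration.

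By (7), the multiplicity of $\nabla(\mu)$ in this filtration is
$$\dim\operatorname{Hom}(\Delta(\mu),I(\lambda))=[\Delta(\mu):L(\lambda)].$$
So $L(\mu)$ occurs once in $\Delta(\mu)$, and all other composition factors have smaller weight. Finally, duality sends $\Delta(T,V)$ to $\nabla(T^{op},V^*)$ and $L(T,V)$ to $L(T^{op},V^*)$. The same statement therefore holds for the objects $\nabla(\mu)$. ∎

### Proof of Theorems C(2) and C(3)

By (2), the functor $K^b(\mathcal T)\to D^b(\mathcal A)$ is fully faithful. Its essential image is a triangulated subcategory. It contains each simple object $L(T,V)$, represented by the complex $(C_T\otimes V)^{\operatorname{Aut}T}$. Since objects have finite length, the functor is an equivalence.

An object of $\mathcal T$ is tilting by (8) and duality. By (7), there are no higher extensions between tilting objects. It remains to show that an object $N$ satisfying the Ext vanishing in C(3) lies in $\mathcal T$.

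Represent $N$ by a bounded complex $C$ over $\mathcal T$ for which the sum of the lengths of the terms is minimal. Suppose its last nonzero term has degree $n>0$. Since $\operatorname{Ext}^n(C^n,N)=0$, the inclusion $C^n[-n]\to C$ is null-homotopic, by (2). So $C^{n-1}\to C^n$ is a split epimorphism, and $C$ has a nonzero contractible summand. This contradicts minimality.

Dually, $C$ has no terms in negative degree. Hence $N\cong C^0\in\mathcal T$. ∎

### Proof of Theorem C(4)

Let $\lambda=(T,V)$. The object $(F_T\otimes V)^{\operatorname{Aut}T}$ lies in $\mathcal T$, and its last nonzero layer is $\operatorname{gr}_{|T|}=\nabla(\lambda)$. Since $\nabla(\lambda)$ is indecomposable, exactly one summand in a Krull–Schmidt decomposition has $\operatorname{gr}_{|T|}\ne0$. Call this summand $F(\lambda)$.

By Krull–Schmidt, $F(\lambda)$ is a summand of $F_T$. Its last nonzero layer is $\nabla(\lambda)$, so the $F(\lambda)$ are pairwise non-isomorphic.

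Let $N\in\mathcal T$ be indecomposable, and let $\nabla(\lambda)$ be a summand of its last nonzero layer. Both $N$ and $F(\lambda)$ map onto $\nabla(\lambda)$ with $\nabla$-filtered kernels. Both also have $\Delta$-filtrations. By (7), the two surjections lift to maps
$$N\to F(\lambda)\to N$$
over $\nabla(\lambda)$. The composite is not nilpotent, so it is invertible by Fitting's lemma. Hence $N\cong F(\lambda)$.

If $T$ is distributive, then $F(T,V)$ is projective by (P3).

Conversely, suppose that $F(T,V)$ has finite projective dimension. By Lemma 3.2 it is projective. An idempotent $\varepsilon\in\operatorname{End}F_T$ with image $F(T,V)$ then factors through a finite sum of functors $F_{2^X}$. By (P2), $\varepsilon$ is a linear combination of composites $T\to2^X\to T$.

A non-surjective endomorphism of $T$ acts as zero on $\operatorname{gr}_{|T|}F_T$, whereas $\varepsilon$ does not. So one of these composites is an automorphism of $T$. Then $F_T$ is a summand of $F_{2^X}$, and $T$ is distributive by (P3). ∎

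## 8. An example and final remarks

Let $T$ be the product of chains with two and three elements. Write its elements as $0,\ a,\ b<b',\ c=a\vee b,\ 1$. There are no tight covers. The only meet thread is $\{c\}$, and the only join thread is $\{b\}$. Deleting either one gives the pentagon $P$, which has no meet or join threads. Theorem B(3) gives, over any $k$:

| Pair | Nonzero Ext groups |
|---|---|
| $(L_P,L_P)$ | $k$ in degree $0$ |
| $(L_P,L_T)$ and $(L_T,L_P)$ | $k$ in degree $1$ |
| $(L_T,L_T)$ | $k$ in degrees $0$ and $2$ |

In the setting of Theorem C, the case $n=1$ of C(5) determines the Ext-quiver of correspondence functors. It is bipartite, according to the parity of $|T|$. It also follows from C(5) that any two finitely generated functors have only finitely many nonzero Ext groups, although the global dimension is infinite.

We have not computed the multiplicity of each $F(\lambda)$ in a given $F_T$. In positive characteristic, our Ext formula covers the fundamental functors, but not all simple functors.
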